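\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Sob}{\mathrm{S}^{1,p}}
\newcommand{\wSob}{\mathrm{wS}^{1,p}}
\newcommand{\Dir}{\mathrm{D}^{1,p}}
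\newcommand{\En}{\mathrm{E}_p}
\newcommand{\Wn}{\mathrm{W}_p}
\newcommand{\Cn}{\mathrm{C}}
\newcommand{\dS}{\dim^p_{\mathrm{S}}}
\newcommand{\dF}{\dim_{\mathrm{F}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[The exact range of the relaxed post-composition approach]{The exact range of the relaxed post-composition approach\\ to metric-valued Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map from a metric measure space to a metric space is weakly Sobolev if its post-compositions with all Lipschitz functions are Sobolev. Oleinik and Tyulenev recently found conditions under which such a map must be Sobolev in the sense of Ambrosio--Reshetnyak. For every $p\in[1,+\infty)$, we characterize the source spaces for which this happens with all targets, and the target spaces for which it happens with all sources. In particular, the implication fails for maps from a compact planar set to any infinite-dimensional Banach space, which answers a question of Tyulenev. We determine the best constant in the underlying energy inequality for each source paired with each Banach target, and for each metric target paired with the worst source. We also show that the analogous statement for continuous maps of bounded variation is false on every Euclidean domain of dimension at least two.
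\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every metric measure space $\X=(\X,\dd_\X,\m)$ carries, for $p\in[1,+\infty)$, a homogeneous space $\Sob(\X)$ of real-valued Sobolev functions, and every $u\in\Sob(\X)$ has a minimal $p$-weak upper gradient $|\DD u|$; see \cite{HKST15}. Ambrosio \cite{A90} and Reshetnyak \cite{R97} proposed to pass from functions to maps by means of post-compositions. In their approach, a map $\Phi$ from $\X$ to a metric space $\Y$ belongs to $\Sob(\X,\Y)$ when it meets two requirements.
\begin{itemize}
\item[I)] The function $f\circ\Phi$ lies in $\Sob(\X)$ for every Lipschitz $f\colon\Y\to\R$.
\item[II)] The functions $|\DD(f\circ\Phi)|$, with $f$ being $1$-Lipschitz, have a common majorant in $\mathrm L^p(\X)$.
\end{itemize}
Maps meeting the first requirement are called weakly Sobolev and form the class $\wSob(\X,\Y)$. The subject of this paper is the validity of the equality
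\begin{equation}\label{eq:Main}
\wSob(\X,\Y)=\Sob(\X,\Y).
\end{equation}

When $\X$ is a segment, \eqref{eq:Main} was proved by Oleinik and Tyulenev \cite{OT26}; a related result is due to Bakhtin \cite{B26}. Planar domains were treated by Pavlov, whose forthcoming work is described in \cite{O26,T26}. Tyulenev \cite{T26} covered, for $p>1$, complete uniformly locally doubling sources with a local Poincar\'e inequality. The most general result so far is that of Oleinik \cite[Theorem 1.1]{O26}. It gives \eqref{eq:Main} for separable $\Y$ in two cases: when $\X$ has finite Hausdorff dimension and all Sobolev functions on $\X$ have the Luzin--Lipschitz property, and when $\Y$ has finite Hausdorff dimension. These works provide sufficient conditions only. Whether any condition is needed at all is asked in \cite[Problem (P3)]{T26}.

We give necessary and sufficient conditions, in terms of one invariant of the source and one of the target. Both take values in $\{0,1,\dots,+\infty\}$ and are defined precisely in Section~\ref{ss:FunCl}. The \emph{$p$-Sard dimension} $\dS(\X)$ is the supremum of those $n$ for which some Sobolev map $\X\to\R^n$ sends its energy to a measure that is not Lebesgue-singular. On the target side, any $n$ measures on the set of rectifiable curves yield $n$ averaged derivatives of Lipschitz functions. At points where these derivatives are independent, they span an $n$-dimensional normed space. Such spaces form a class $\Tan(\Y)$, and the \emph{flow dimension} $\dF(\Y)$ is the supremum of their dimensions. A special role is played by the compact set
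\[
\X_0:=[0,1]\times\mathsf C\subseteq\R^2,
\]
where $\mathsf C$ is the ternary Cantor set. It is given the Euclidean metric and the product of the Lebesgue and Cantor measures.

\begin{theo}\label{theo:Main}
Let $p\in[1,+\infty)$.
\begin{itemize}
\item[\rm I)] A metric measure space $\X$ satisfies \eqref{eq:Main} with every metric space $\Y$ if and only if $\dS(\X)<+\infty$. If $\dS(\X)=+\infty$, then \eqref{eq:Main} fails for every infinite-dimensional Banach space $\Y$.
\item[\rm II)] A metric space $\Y$ satisfies \eqref{eq:Main} with every metric measure space $\X$ if and only if $\dF(\Y)<+\infty$. If $\dF(\Y)=+\infty$, then \eqref{eq:Main} fails for $\X=\X_0$.
\end{itemize}
\end{theo}

The target is not assumed separable or complete, and the criterion in II) does not involve $p$. Oleinik's two hypotheses imply $\dS(\X)\le\dH(\X)$ and $\dF(\Y)\le\dH(\Y)$, respectively, so his theorem is included. Since $\dS(\X_0)=+\infty$, Tyulenev's question has a negative answer. These facts and further examples are collected in Remark~\ref{rem:Examples}.

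Behind Theorem~\ref{theo:Main} stands a sharp inequality. For a weakly Sobolev map $\Phi$, let $|\DD\Phi|$ be the least $\m$-a.e. majorant of the functions $|\DD(f\circ\Phi)|$, where $f$ runs over the set $\LIP_1(\Y)$ of $1$-Lipschitz functions. Put
\[
\En(\Phi):=\int_\X|\DD\Phi|^p\D\m,\qquad \Wn(\Phi):=\sup_{f\in\LIP_1(\Y)}\int_\X|\DD(f\circ\Phi)|^p\D\m .
\]
The second quantity is always finite, and the first is finite exactly for Sobolev maps. Let $\Cn_p(\X,\Y)\in[0,+\infty]$ be the least constant such that $\En\le\Cn_p(\X,\Y)\Wn$ on $\wSob(\X,\Y)$. We write $\pi_p(E)$ for the $p$-summing norm of the identity of a finite-dimensional normed space $E$.

\begin{theo}\label{theo:Const}
Let $\X$ be a metric measure space, let $\Y$ be a metric space, let $p\in[1,+\infty)$, and put $d:=\min\{\dS(\X),\dF(\Y)\}$. Then
\begin{equation}\label{eq:Const}
\Cn_p(\X,\Y)\le\sup\big\{\pi_p(E)^p\bigm| E\in\Tan(\Y),\ \dim E\le\dS(\X)\big\}\le d^{\max\{1,p/2\}}.
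\end{equation}
The first inequality is an equality if $\X=\X_0$ or if $\Y$ is a Banach space. Namely, for every metric space $\Y$ and every Banach space $\V$,
\begin{align}
\Cn_p(\X_0,\Y)&=\sup\big\{\pi_p(E)^p\bigm| E\in\Tan(\Y)\big\},\label{eq:ConstT}\\
\Cn_p(\X,\V)&=\sup\big\{\pi_p(E)^p\bigm| E\subseteq\V\text{ a finite-dimensional subspace},\ \dim E\le\dS(\X)\big\}.\label{eq:ConstB}
\end{align}
In particular, $\Cn_2(\X_0,\Y)=\dF(\Y)$ and $\Cn_2(\X,\V)=\min\{\dim^2_{\mathrm S}(\X),\dim\V\}$.
\end{theo}

For comparison, the proof of \cite[Theorem 7.1]{O26} gives the constant $n^p$ on a domain in $\R^n$. By Theorem~\ref{theo:Const}, the best constant there that is valid for all targets equals $n$ when $p\le2$, and has order $n^{p/2}$ when $p>2$. The targets $\ell_\infty^n$ and $\ell_2^n$, respectively, realize these values.

The same method applies to maps of bounded variation. On a segment, a continuous map has bounded variation as soon as all its Lipschitz post-compositions do \cite{OT26}, and continuity cannot be omitted \cite{ST26}. An analog for continuous maps on more general sources is asked for in \cite[Problem (P2)]{T26}. The direct analog fails already in the plane.

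\begin{theo}\label{theo:BV}
Let $\Omega\subseteq\R^N$, $N\ge2$, be a nonempty open set, and let $\V$ be an infinite-dimensional Banach space. There is a compactly supported continuous map $\Phi\colon\Omega\to\V$ such that $f\circ\Phi$ has finite total variation for every Lipschitz $f\colon\V\to\R$, but no finite measure dominates the variation measures of all the functions $f\circ\Phi$, $f\in\LIP_1(\V)$.
\end{theo}

Let us describe the proofs and what they borrow. As in \cite{O26}, we start from the finiteness of $\Wn$ and from a control measure on the target, which comes from \cite{VS26}. The Sard dimension is a close relative of the observable dimension of \cite{O26}. For separable targets, the sufficiency in assertion I) of Theorem~\ref{theo:Main} could also be reached from \cite[Theorem 7.1]{O26} through the Marstrand--Mattila projection theorem. The flow dimension is modeled on the independent Alberti representations of Bate \cite{B15}.

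The main obstacle in the upper bound is that a weakly Sobolev map is not known to send typical curves to rectifiable ones. We show that it nevertheless sends averages of curves to normal currents, which the Paolini--Stepanov theorem turns into rectifiable curves of the target. A similar use of currents in Sobolev calculus appears in \cite{DGPS21}. Pietsch's domination theorem, applied in the resulting tangent spaces, gives \eqref{eq:Const}. For the lower bounds, we build maps that pass through the same points of the target in many different directions. One of the two constructions uses a renorming idea of Schioppa \cite{S16}.

We do not give a criterion for every individual pair $(\X,\Y)$. When both dimensions are infinite and $\Y$ is not a Banach space, \eqref{eq:Main} may still hold; see Remark~\ref{rem:Pairs}.

\section{Preliminary information}

Here we fix conventions and recall what we need about summing norms.

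As in \cite{O26}, a metric measure space is a separable, locally complete metric space with a locally finite Borel-regular measure. Such a space is topologically Polish, so its measure is Radon. Throughout, $p\in[1,+\infty)$, and $q$ is the conjugate exponent. Metric spaces are nonempty, and normed spaces are real. The Lebesgue measure on $\R^n$ is $\Leb^n$, and ``singular'' always means singular with respect to $\Leb^n$. We will often use the sawtooth function
\[
z(t):=\dist(t,2\mathbb Z),\qquad t\in\R .
\]

The completion of a metric space $\Y=(\Y,\dd)$ is denoted by $\overline\Y$, and the space of Lipschitz functions on $\Y$ by $\LIP(\Y)$. Lipschitz functions on subsets of $\overline\Y$ are tacitly extended to $\overline\Y$ with the same Lipschitz constant. The metric speed of an absolutely continuous curve $t\mapsto\gamma_t$ is $|\gamma'_t|$. A sequence $(h_j)\subseteq\LIP_1(\Z)$ on a metric space $\Z$ is called \emph{norming} if $\dd(y,y')=\sup_j|h_j(y)-h_j(y')|$ for all $y,y'\in\Z$. In this case $|\gamma'|=\sup_j|(h_j\circ\gamma)'|$ a.e. for every absolutely continuous curve in $\Z$. A measure $\eta$ on the set of Lipschitz curves $[0,1]\to\Z$ has the \emph{length measure}
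\[
\lambda_\eta(B):=\iint_0^1\1_B(\gamma_t)|\gamma'_t|\D t\D\eta(\gamma).
\]

Let $E$ be a normed space of finite dimension $n$, and let $B_{E^*}$ be its dual unit ball. Then $\pi_p(E)^p$ is the least $\kappa\ge0$ such that
\[
\sum_i\|v_i\|^p\le\kappa\sup_{\xi\in B_{E^*}}\sum_i|\xi(v_i)|^p
\]
for all finite families $(v_i)\subseteq E$. For $n\ge1$, it is also the supremum of those $\kappa>0$ for which there are finitely many unit vectors $a_i$ and weights $w_i\ge0$ with
\begin{equation}\label{eq:Weights}
\sum_iw_i=1,\qquad\sum_iw_i|\xi(a_i)|^p\le\frac1\kappa\quad\text{for all }\xi\in B_{E^*}.
\end{equation}
We use three classical facts \cite[Chapters 2 and 4]{DJT95}. First, $\pi_p(E)$ is nonincreasing in $p$. Second, $\pi_2(E)=\sqrt n$. Third, by Pietsch's theorem, there is a probability measure $\varpi$ on $B_{E^*}$ with
\begin{equation}\label{eq:Pietsch}
\|v\|^p\le\pi_p(E)^p\int|\xi(v)|^p\D\varpi(\xi)\qquad\text{for all }v\in E.
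\end{equation}
By \eqref{eq:Weights}, the power $\pi_p(E)^p$ is nondecreasing in $p$. Together with the first two facts, this gives
\begin{equation}\label{eq:PiBounds}
n^{\min\{1,p/2\}}\le\pi_p(E)^p\le n^{\max\{1,p/2\}}.
\end{equation}

\section{Functional classes}\label{ss:FunCl}

Here we recall the Sobolev classes and define the two dimensions. Let $\X$ be a metric measure space with measure $\m$, and let $\Y$ be a metric space.

The class $\Dir(\X)$ consists of the measurable functions $u\colon\X\to\R$ that admit a Borel function $G\ge0$ in $\mathrm L^p(\X)$ with the following property. For $\mathrm{Mod}_p$-a.e. rectifiable curve $\gamma$, parametrized with constant speed, $u\circ\gamma$ is absolutely continuous and
\begin{equation}\label{eq:UG}
|(u\circ\gamma)'(t)|\le G(\gamma_t)|\gamma'_t|\qquad\text{for a.e. }t.
\end{equation}
The $\m$-a.e. least such $G$ is $|\DD u|$. The class $\Sob(\X)$ consists of the functions that agree $\m$-a.e. with an element of $\Dir(\X)$, and $|\DD u|$ does not depend on the choice of that element. We freely use the basic calculus of \cite[Chapters 5 and 6]{HKST15}. In particular, $u\mapsto|\DD u|$ is absolutely homogeneous and subadditive. It is also \emph{local}: $|\DD u|=|\DD v|$ a.e. on every level set of $u-v$.

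\begin{prop}\label{prop:Series}
Let $u_k\in\Sob(\X)$ satisfy $\sum_k\||\DD u_k|\|_{\mathrm L^p}<+\infty$, and suppose that $\sum_ku_k$ converges $\m$-a.e. to $u$. Then $u\in\Sob(\X)$ and $|\DD u|\le\sum_k|\DD u_k|$ a.e.
\end{prop}
\begin{proof}
Take representatives $u_k\in\Dir(\X)$, and redefine $u$ as the sum of the series where it converges and as zero elsewhere. Put $G:=\sum_k|\DD u_k|$, using Borel representatives. On $\mathrm{Mod}_p$-a.e. nonconstant curve, each pair $(u_k,|\DD u_k|)$ satisfies \eqref{eq:UG}, the line integral of $G$ is finite, and the series converges at some point. The series then converges uniformly along the curve, its sum is absolutely continuous there, and $(u,G)$ satisfies \eqref{eq:UG}.
\end{proof}

Every curve in $\X_0$ lies in a horizontal segment. By Fubini's theorem, a family of full horizontal segments has zero modulus only if their heights form a Cantor-null set. Consequently, if $u$ is a Borel function on $\X_0$ that is Lipschitz on each horizontal segment and has $\partial_tu\in\mathrm L^p(\X_0)$, then
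\begin{equation}\label{eq:Comb}
u\in\Dir(\X_0),\qquad|\DD u|=|\partial_tu|\quad\text{a.e.}
\end{equation}

The classes $\wSob(\X,\Y)$ and $\Sob(\X,\Y)$ were defined in the introduction. The quantities $\En(\Phi)$ and $\Wn(\Phi)$ do not change when $\Phi$ is modified on a null set or when the target is enlarged. A weakly Sobolev map is measurable, as one sees by composing it with distance functions to closed sets. By Fremlin's theorem \cite{F81}, a measurable map from a finite Radon measure space to any metric space is continuous on compact sets of almost full measure. For separable targets this is just Luzin's theorem. We may therefore always assume that
\begin{equation}\label{eq:Range}
\text{$\Phi$ is Borel and takes its values in a $\sigma$-compact set $\Y_0\subseteq\Y$.}
\end{equation}

\begin{defi}
The \emph{$p$-Sard dimension} $\dS(\X)$ is the supremum of all $n\in\Nat$ for which there is a map $\Psi=(\psi_1,\dots,\psi_n)$, with $\psi_j\in\Sob(\X)$, such that $\Psi_\#\big(\sum_j|\DD\psi_j|^p\m\big)$ is not singular. It is zero if there is no such $n$.
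\end{defi}

Coordinate projections preserve non-singularity. After permuting and discarding coordinates, we thus obtain, for every $n\in\Nat$ with $n\le\dS(\X)$, functions $\psi_1,\dots,\psi_n\in\Dir(\X)$ such that
\begin{equation}\label{eq:Sard}
\text{the measure $\Psi_\#\big(|\DD\psi_1|^p\m\big)$ on $\R^n$ is not singular.}
\end{equation}

\begin{defi}
A \emph{flow} in $\Y$ is a finite Radon measure $\eta$ on $C([0,1],\overline\Y)$, concentrated on Lipschitz curves, whose length measure is finite and is concentrated on a $\sigma$-compact subset of $\Y$. The derivative of $f\in\LIP(\Y)$ along $\eta$ is the signed measure
\[
\partial_\eta f(B):=\iint_0^1\1_B(\gamma_t)(f\circ\gamma)'(t)\D t\D\eta(\gamma).
\]
\end{defi}

To flows $\eta_1,\dots,\eta_n$ we attach the following objects, for which the same notation is used throughout. We put $\mu:=\sum_i\lambda_{\eta_i}$, and we let $\Z\subseteq\overline\Y$ be a closed separable set containing almost all nonconstant curves of these flows. For $f\in\LIP(\Y)$, we let $\nabla f\in\mathrm L^\infty(\mu;\R^n)$ be the vector of the densities of the measures $\partial_{\eta_i}f$ with respect to $\mu$. Choose a countable family in $\LIP_1(\Y)$ that realizes, for each $a\in\mathbb Q^n$, the least $\mu$-a.e. majorant of the functions $|a\cdot\nabla f|$, $f\in\LIP_1(\Y)$. For $a\in\R^n$, let $\|a\|_y$ be the supremum of $|a\cdot\nabla f(y)|$ over this family. This is a bounded Borel field of seminorms on $\R^n$, and every $f\in\LIP_1(\Y)$ satisfies
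\begin{equation}\label{eq:Field}
|a\cdot\nabla f(y)|\le\|a\|_y\qquad\text{for $\mu$-a.e. $y$ and all }a\in\R^n.
\end{equation}

\begin{defi}
A normed space $(\R^n,\|\cdot\|)$ is \emph{tangent} to $\Y$ if there are flows $\eta_1,\dots,\eta_n$ in $\Y$ such that, for every $\varepsilon>0$, the inequalities
\begin{equation}\label{eq:Tangent}
(1+\varepsilon)^{-1}\|\cdot\|\le\|\cdot\|_y\le(1+\varepsilon)\|\cdot\|
\end{equation}
hold on a set of positive $\mu$-measure. The class $\Tan(\Y)$ consists of the zero space and of all spaces linearly isometric to tangent ones. The \emph{flow dimension} of $\Y$ is
\[
\dF(\Y):=\sup\{\dim E\mid E\in\Tan(\Y)\}.
\]
\end{defi}

The set of norms on $\R^n$ is separable, so any finite measure on it is concentrated on its support. Hence, for any flows $\eta_1,\dots,\eta_n$,
\begin{equation}\label{eq:AETan}
(\R^n,\|\cdot\|_y)\in\Tan(\Y)\quad\text{for $\mu$-a.e. $y$ at which $\|\cdot\|_y$ is a norm.}
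\end{equation}

\section{Auxiliary statements}

Here we state three results from the literature and derive the properties of flows needed later.

By a \emph{plan} on $\X$ we mean a finite Borel measure $\boldsymbol\pi$ on $C([0,1],\X)$, concentrated on nonconstant curves of constant speed, whose length measure is finite and equals $b\,\m$ for some $b\in\mathrm L^q(\X)$. Restrictions of plans are plans. By H\"older's inequality, $\mathrm{Mod}_p$-null families are null for every plan.

\begin{theo}[Eriksson-Bique--Soultanis]\label{theo:ES}
Let $u\in\Dir(\X)$, and let $G\ge0$ be Borel. If \eqref{eq:UG} holds for $\boldsymbol\pi$-a.e. $\gamma$, for every plan $\boldsymbol\pi$, then $|\DD u|\le G$ a.e.
\end{theo}

Indeed, let $\X$ be complete and of finite measure, and let $u$ be bounded. Then \cite[Theorem 1.1]{ES24}, which includes $p=1$, provides a single plan such that, for a.e. $x$ with $|\DD u|(x)>0$, this value is the conditional essential supremum of $|(u\circ\gamma)'(t)|/|\gamma'_t|$ given $\gamma_t=x$. The general case follows by locality, on truncating $u$ and restricting it to small closed balls.

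Let $\Z$ be a complete separable metric space. A \emph{normal $1$-current} in $\Z$ \cite{AK00} is a bilinear form $T(g,f)$, defined for bounded Lipschitz $g$ and Lipschitz $f$, with four properties:
\begin{itemize}
\item[a)] $|T(g,f)|\le\Lip(f)\int|g|\D\lambda$ for some finite measure $\lambda$, the least of which is denoted by $\|T\|$;
\item[b)] $T(g,f)=0$ if $f$ is constant on a neighborhood of $\{g\ne0\}$;
\item[c)] $T(g,f_k)\to T(g,f)$ if $f_k\to f$ pointwise with bounded Lipschitz constants;
\item[d)] on bounded $f$, the functional $T(1,f)$ is given by a finite signed measure.
\end{itemize}

\begin{theo}[{Paolini--Stepanov \cite[Corollary 3.3]{PS13}}]\label{theo:PS}
For every normal $1$-current $T$ in $\Z$, there is a flow $\eta$ in $\Z$ such that $T(g,f)=\int g\D(\partial_\eta f)$ for all $g,f$, and $\lambda_\eta=\|T\|$.
\end{theo}

The cited statement gives the equality of the total masses of $\lambda_\eta$ and $\|T\|$. The measures then coincide, because $\|T\|\le\lambda_\eta$.

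\begin{theo}[Alberti--Marchese, De Philippis--Rindler]\label{theo:AM}
Let $\nu$ be a finite singular measure on $\R^n$. There are a Borel set $S$ of full $\nu$-measure and a Borel unit vector field $\zeta$ on $S$ such that every Lipschitz curve $\beta$ in $\R^n$ satisfies $\zeta(\beta_t)\cdot\beta'_t=0$ for a.e. $t\in\beta^{-1}(S)$.
\end{theo}
\begin{proof}
By \cite[Theorem 1.1]{AM16}, there is a Borel field of subspaces $V(x)\subseteq\R^n$ with two properties. Every Lipschitz function is differentiable along $V(x)$ at $\nu$-a.e. $x$. Some Lipschitz function $g$ has, at $\nu$-a.e. $x$, no derivative in any direction outside $V(x)$. By \cite[Theorem 1.14]{DR16}, a measure with respect to which all Lipschitz functions are a.e. differentiable is absolutely continuous. Applying this to the restriction of $\nu$ to $\{V=\R^n\}$, we see that $V\ne\R^n$ holds $\nu$-a.e. Let $\zeta$ be a Borel unit normal to $V$. If both $\beta$ and $g\circ\beta$ are differentiable at $t$, then $g$ has a derivative at $\beta_t$ in the direction $\beta_t'$, and the claim follows. A similar use of $g$ is made in \cite{DLP20}.
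\end{proof}

In the next two lemmas, $\eta_1,\dots,\eta_n$ are flows in a metric space $\Y$. The first lemma is a version of a result of De Philippis, Marchese, and Rindler \cite{DMR17}.

\begin{lem}\label{lem:AC}
Let $F=(f_1,\dots,f_n)\colon\Y\to\R^n$ be Lipschitz, and let $A$ be the set where $\nabla f_1,\dots,\nabla f_n$ are linearly independent. Then $F_\#(\mu|_A)\ll\Leb^n$. In particular, $\dF(\Y)\le\dH(\Y)$.
\end{lem}
\begin{proof}
Otherwise, there is a Borel set $B\subseteq A$ with $\mu(B)>0$ such that $F_\#(\mu|_B)$ is singular. Take $S$ and $\zeta$ from Theorem~\ref{theo:AM}. We may assume that $F(B)\subseteq S$. For every Borel $B'\subseteq B$ and every $i$,
\[
\sum_j\int_{B'}\zeta_j\circ F\D(\partial_{\eta_i}f_j)=\iint_0^1\1_{B'}(\gamma_t)\,\zeta(F(\gamma_t))\cdot(F\circ\gamma)'(t)\D t\D\eta_i=0.
\]
Thus $\sum_j(\zeta_j\circ F)\nabla f_j=0$ a.e. on $B$, a contradiction.

If $\|\cdot\|_y$ is a norm on a set of positive measure, then $\mu(A)>0$ for some $F$. The set $F(\Y)$ is then not Lebesgue-null, so $n\le\dH(\Y)$.
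\end{proof}

If $f_k\to f$ pointwise on $\Z$ with bounded Lipschitz constants, then $(f_k\circ\gamma)'\to(f\circ\gamma)'$ weakly$^*$ in $\mathrm L^\infty(0,1)$ for each Lipschitz curve $\gamma$ in $\Z$. By dominated convergence,
\begin{equation}\label{eq:Weak}
\nabla f_k\to\nabla f\quad\text{weakly$^*$ in }\mathrm L^\infty(\mu;\R^n).
\end{equation}

\begin{lem}\label{lem:Approx}
Let $(h_j)\subseteq\LIP(\Z)$, and write $h^J:=(h_1,\dots,h_J)$. Let $N_J$ be norms on $\R^J$ such that $N_J(h^J(y)-h^J(y'))$ increases with $J$ to a metric $\varrho(y,y')\le C\dd(y,y')$. If $f$ is $1$-Lipschitz with respect to $\varrho$ and $a\in\R^n$, then
\[
|a\cdot\nabla f|\le\sup_JN_J(a\cdot\nabla h_1,\dots,a\cdot\nabla h_J)\qquad\mu\text{-a.e.}
\]
In particular, $\|a\|_y=\sup_j|a\cdot\nabla h_j(y)|$ a.e. for every norming sequence $(h_j)$ on $\Z$.
\end{lem}
\begin{proof}
By \eqref{eq:Weak}, the set of $C$-Lipschitz functions satisfying the inequality is closed under pointwise limits of sequences. By the chain rule along curves, it contains $\varphi\circ h^J$ whenever $\varphi$ is smooth and $1$-Lipschitz for $N_J$. Mollification removes the smoothness requirement. Thus, for a dense sequence $(y_i)$ in $\Z$, the set contains the functions
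\[
y\mapsto\min_{i\le k}\big(f(y_i)+N_J(h^J(y)-h^J(y_i))\big).
\]
Letting $J\to\infty$ and then $k\to\infty$, we see that it contains $f$. For the last assertion, take the maximum norms.
\end{proof}

\begin{lem}\label{lem:Banach}
Let $\V$ be a Banach space, let $E\in\Tan(\V)$, and let $\varepsilon>0$. Then $E$ is $(1+\varepsilon)$-isomorphic to a subspace of $\V$.
\end{lem}
\begin{proof}
Take flows witnessing that $E$ is tangent, and a norming sequence on $\Z$ made of elements of $B_{\V^*}$. By \cite{SY89}, this sequence lies in a closed separable subspace $M\subseteq\V^*$ that admits a linear norm-preserving extension operator $M^*\to\V^{**}$. Consider $\xi\mapsto a\cdot\nabla\xi(y)$ on a countable dense rational subspace of $M$ containing the sequence. By \eqref{eq:Field} and Lemma~\ref{lem:Approx}, for a.e. $y$ and all $a$, it extends to an element of $M^*$ of norm $\|a\|_y$. So, at a.e. $y$ where $\|\cdot\|_y$ is a norm, $(\R^n,\|\cdot\|_y)$ embeds isometrically into $\V^{**}$. By the principle of local reflexivity \cite[Chapter 8]{DJT95}, finite-dimensional subspaces of $\V^{**}$ embed almost isometrically into $\V$. It remains to use \eqref{eq:Tangent}.
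\end{proof}

\section{Energy bounds}\label{ss:Energy}

Here we construct a measure on the target that controls all post-compositions at once. In this section and the next one, we fix $\Phi\in\wSob(\X,\Y)$ satisfying \eqref{eq:Range}. We let $\Z$ be the closure of $\Y_0$ in $\overline\Y$, and we let $\LIP_0(\Z)$ be the Banach space of Lipschitz functions on $\Z$ vanishing at a fixed point. For Lipschitz $f$, put
\[
\Lambda[f]:=\Phi_\#\big(|\DD(f\circ\Phi)|^p\m\big).
\]

The following lemma is essentially \cite[Lemmas 4.2 and 5.4]{O26}; see also \cite[Theorem 3.5]{VS26}. We include a short proof.

\begin{lem}\label{lem:Theta}
One has $\Wn(\Phi)<+\infty$. There is a Borel measure $\Theta$, concentrated on $\Y_0$ and of total mass $\Wn(\Phi)$, such that $\Lambda[f]\le\Theta$ for all $f\in\LIP_1(\Y)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:Series}, the seminorm $f\mapsto\||\DD(f\circ\Phi)|\|_{\mathrm L^p}$ on $\LIP_0(\Z)$ is countably subadditive. Such a seminorm on a Banach space is bounded, by Zabre\u{\i}ko's lemma \cite[Section 1.6]{M98}. Hence $\Wn(\Phi)<+\infty$.

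Let $\Theta$ be the least upper bound of the measures $\Lambda[f]$, $f\in\LIP_1(\Y)$. We must show that $\sum_i\Lambda[f_i](A_i)\le\Wn(\Phi)$ for finitely many $f_i\in\LIP_1(\Y)$ and disjoint Borel sets $A_i$. By inner regularity, we may take the sets compact, with mutual distances at least $r>0$. The function equal to $rz(f_i/r)$ on $A_i$ has values in $[0,r]$, so it is $1$-Lipschitz on $\bigcup_iA_i$. Extend it to $f\in\LIP_1(\Y)$. By locality, $\Lambda[f](A_i)=\Lambda[f_i](A_i)$ for each $i$, which gives the required bound.
\end{proof}

Fix a norming sequence $(h_j)\subseteq\LIP_0(\Z)$, enlarged so that
\begin{equation}\label{eq:Join}
|\DD\Phi|=\sup_j|\DD(h_j\circ\Phi)|\qquad\m\text{-a.e.}
\end{equation}
Let $\LL_{\mathbb Q}$ be its rational span, and let $\LL$ be the closure of $\LL_{\mathbb Q}$ in $\LIP_0(\Z)$. Define $\mathsf n_y(f)\ge0$ by
\begin{equation}\label{eq:Density}
\Lambda[f]=\mathsf n_y(f)^p\,\Theta,\qquad f\in\LL_{\mathbb Q}.
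\end{equation}
For each Borel set $B$, the function $f\mapsto\Lambda[f](B)^{1/p}$ is a seminorm bounded by $\Lip(f)\Theta(B)^{1/p}$. Testing this on sets where the densities involved are almost constant, we find that, for $\Theta$-a.e. $y$, the function $\mathsf n_y$ is a rational seminorm bounded by $\Lip$. We extend it by continuity to a seminorm on $\LL$.

\section{Key estimates}

Here we attach tangent spaces to the map $\Phi$ and derive the upper bound on its energy. We keep the notation of Section~\ref{ss:Energy}.

\begin{lem}\label{lem:Structure}
For $\Theta$-a.e. $y$, there is a linear subspace $T_y\subseteq\LL^*$ with the following properties.
\begin{itemize}
\item[\rm I)] One has $\dim T_y\le\min\{\dS(\X),\dF(\Y)\}$.
\item[\rm II)] If $\dim T_y<+\infty$, then $T_y\in\Tan(\Y)$, and $\mathsf n_y(f)=0$ for every $f\in\LL$ annihilated by $T_y$.
\end{itemize}
\end{lem}
\begin{proof}
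\emph{Step 1: plans on $\X$ produce flows in $\Y$.} For Lipschitz $f$, let $u_f\in\Dir(\X)$ represent $f\circ\Phi$. Let $\boldsymbol\pi$ be a plan with length measure $b\,\m$. For $\boldsymbol\pi$-a.e. $\gamma$, the function $u_f\circ\gamma$ is absolutely continuous and agrees a.e. with $f\circ\Phi\circ\gamma$. Given $\omega\in C^1_c(0,1)$, the signed measure
\[
\sigma_f(B):=\iint_0^1\omega(t)\1_B(\Phi(\gamma_t))(u_f\circ\gamma)'(t)\D t\D\boldsymbol\pi(\gamma)
\]
therefore depends linearly on $f$, and
\[
|\sigma_f|(B)\le\|\omega\|_\infty\int_{\Phi^{-1}(B)}|\DD(f\circ\Phi)|\,b\D\m .
\]
In particular,
\begin{equation}\label{eq:SigmaAC}
\sigma_f\ll\Lambda[f]\ll\Theta .
\end{equation}
The last integrand is at most $|\DD(f\circ\Phi)|^p+b^q$ if $p>1$, and at most $\|b\|_\infty|\DD(f\circ\Phi)|$ if $p=1$. By Lemma~\ref{lem:Theta}, the measures $|\sigma_f|$, $f\in\LIP_1(\Z)$, thus have a common finite majorant. By \eqref{eq:SigmaAC}, this majorant can be taken absolutely continuous with respect to $\Theta$.

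We claim that $T(g,f):=\int g\D\sigma_f$ is a normal current in $\Z$. Property a) was just shown, and b) follows from \eqref{eq:SigmaAC} and locality. If $f$ is bounded on the support of $g$, integration by parts gives
\[
T(g,f)=-\iint_0^1f(\Phi(\gamma_t))\,\big(\omega\cdot(u_g\circ\gamma)\big)'(t)\D t\D\boldsymbol\pi .
\]
The derivative here is integrable and vanishes a.e. where $g(\Phi(\gamma_t))=0$. Taking $g=1$ yields d). Dominated convergence yields c) for $g$ of bounded support, and a) extends it to all $g$.

By Theorem~\ref{theo:PS}, there is a flow $\eta$ with $\partial_\eta f=\sigma_f$ for all $f$ and with $\lambda_\eta\ll\Theta$. As $\Theta$ is concentrated on $\Y_0$, this is a flow in $\Y$. We call the flows obtained in this way \emph{induced}. For an induced flow, the formula
\[
v_\eta(y)(f):=\frac{\mathrm d(\partial_\eta f)}{\mathrm d\Theta}(y),\qquad f\in\LL_{\mathbb Q},
\]
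defines an element $v_\eta(y)\in\LL^*$ for $\Theta$-a.e. $y$.

\emph{Step 2: the spaces $T_y$.} Fix $J\in\Nat$, and write $v(h^J):=(v(h_1),\dots,v(h_J))$ for $v\in\LL^*$. Among the countable families of induced flows, choose one that maximizes the $\Theta$-integral of the dimension of the span of the vectors $v_\eta(y)(h^J)$. The maximum is attained on the union of a maximizing sequence. Unite these families over $J$ into a sequence $(\eta_k)$, and put
\[
T_y:=\operatorname{span}\{v_{\eta_k}(y)\mid k\in\Nat\},\qquad T^J_y:=\{v(h^J)\mid v\in T_y\}\subseteq\R^J .
\]
By maximality, every induced flow $\eta$ satisfies
\begin{equation}\label{eq:Max}
v_\eta(y)(h^J)\in T_y^J\qquad\text{for $\Theta$-a.e. }y.
\end{equation}

Consider any $n$ of the flows $\eta_k$, relabeled as $\eta_1,\dots,\eta_n$, such that the set $A$ where $v_{\eta_1},\dots,v_{\eta_n}$ are independent has positive $\Theta$-measure. By \eqref{eq:Field} and Lemma~\ref{lem:Approx}, for $\Theta$-a.e. $y$ and all $a\in\R^n$,
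\[
\Big\|\sum_ia_iv_{\eta_i}(y)\Big\|_{\LL^*}=\frac{\mathrm d\mu}{\mathrm d\Theta}(y)\,\|a\|_y .
\]
So $\mu$ and $\Theta$ are equivalent on $A$, and, by \eqref{eq:AETan}, the span of these functionals belongs to $\Tan(\Y)$ a.e. on $A$. In particular, $n\le\dF(\Y)$.

Further, we can select $f_1,\dots,f_n$ among the $h_j$ so that $\nabla f_1,\dots,\nabla f_n$ are independent on a set $A'\subseteq A$ of positive measure. Put $F:=(f_1,\dots,f_n)$. Then $F_\#(\mu|_{A'})\ll\Leb^n$ by Lemma~\ref{lem:AC}, while $\mu|_{A'}\ll\sum_j\Lambda[f_j]$ by \eqref{eq:SigmaAC}. Hence $F_\#\sum_j\Lambda[f_j]$ is not singular, and the map $F\circ\Phi$ shows that $n\le\dS(\X)$.

There are only countably many choices of finitely many $\eta_k$. Thus I) and the first half of II) are proved.

\emph{Step 3: the annihilator of $T_y$.} Fix $J$ and a vector $e\in\R^J$. Let $\xi(y)$ be the orthogonal projection of $e$ onto $(T^J_y)^\perp$; this is a bounded Borel field. By \eqref{eq:Max}, for all $\boldsymbol\pi$ and $\omega$,
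\[
\iint_0^1\omega(t)\sum_{j\le J}\xi_j(\Phi(\gamma_t))(u_{h_j}\circ\gamma)'(t)\D t\D\boldsymbol\pi=0 .
\]
Since $\omega$ is arbitrary and $\boldsymbol\pi$ can be replaced by any of its restrictions, the sum vanishes $\boldsymbol\pi\otimes\Leb^1$-a.e.

Take $\varepsilon>0$ and $c\in\mathbb Q^J$. Put $f:=\sum_jc_jh_j$ and $B:=\{y\mid\max_j|\xi_j(y)-c_j|<\varepsilon\}$. For every plan, at almost every $(\gamma,t)$ with $\Phi(\gamma_t)\in B$, we get
\[
|(u_f\circ\gamma)'(t)|\le\varepsilon\sum_{j\le J}|(u_{h_j}\circ\gamma)'(t)| .
\]
Apply Theorem~\ref{theo:ES} with $G:=\varepsilon\sum_{j\le J}|\DD u_{h_j}|$ on $\Phi^{-1}(B)$ and $G:=|\DD u_f|$ elsewhere. It follows that $\Lambda[f]\le(\varepsilon J)^p\Theta$ on $B$. Hence $\mathsf n_y(f)\le\varepsilon J$ and $\mathsf n_y\big(\sum_j\xi_j(y)h_j\big)\le2\varepsilon J$ a.e. on $B$. As $c$ and $\varepsilon$ are arbitrary, $\mathsf n_y\big(\sum_j\xi_j(y)h_j\big)=0$ for $\Theta$-a.e. $y$.

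Now let $e$ run over a basis and $J$ over $\Nat$. For a.e. $y$, the seminorm $\mathsf n_y$ vanishes on all finite real combinations of the $h_j$ that are annihilated by $T_y$. A dense subspace has dense intersection with every closed subspace of finite codimension. Since $\mathsf n_y$ is continuous, the second half of II) follows.
\end{proof}

\begin{theo}\label{theo:Upper}
Suppose that $\min\{\dS(\X),\dF(\Y)\}<+\infty$, and let $K$ be the middle term of \eqref{eq:Const}. Then $\En(\Phi)\le K\,\Wn(\Phi)$.
\end{theo}
\begin{proof}
By \eqref{eq:PiBounds}, $K$ is finite. Fix $K'>K$, $J\in\Nat$, and $\varepsilon>0$. Consider a point $y$ at which Lemma~\ref{lem:Structure} applies, so that $T_y$ is finite-dimensional and $\pi_p(T_y)^p\le K$.

By the bipolar theorem, the $1$-Lipschitz elements of $\LL_{\mathbb Q}$ define a dense subset of the unit ball of $T_y^*$. Approximating the measure in \eqref{eq:Pietsch} by averages of Dirac masses, we find $1$-Lipschitz functions $g_1,\dots,g_k\in\LL_{\mathbb Q}$ with
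\[
\|v\|^p\le\frac{K'}k\sum_{i\le k}|v(g_i)|^p\qquad\text{for all }v\in T_y .
\]
Since $|v(h_j)|\le\|v\|$, the Hahn--Banach theorem gives, for each $j\le J$, a vector $c_j\in\R^k$ such that $\|c_j\|_{\ell_q}\le(K'/k)^{1/p}$ and such that
\[
r_j:=h_j-\sum_ic_{ji}g_i
\]
is annihilated by $T_y$. Thus $\mathsf n_y(r_j)=0$. After a small perturbation, the vectors $c_j$ are rational, obey the same bound, and satisfy $\mathsf n_y(r_j)<\varepsilon$.

Only countably many data $(g_i,c_j)$ can occur. So, up to a $\Theta$-null set, $\Y$ splits into countably many Borel sets $A$, on each of which one fixed choice gives $\mathsf n_y(r_j)<\varepsilon$ for all $j\le J$. For that choice, H\"older's inequality yields
\[
\max_{j\le J}|\DD(h_j\circ\Phi)|\le\Big(\frac{K'}k\sum_{i\le k}|\DD(g_i\circ\Phi)|^p\Big)^{1/p}+\sum_{j\le J}|\DD(r_j\circ\Phi)|\qquad\m\text{-a.e.}
\]
By Lemma~\ref{lem:Theta} and \eqref{eq:Density}, the $\mathrm L^p$-norm of the right-hand side over $\Phi^{-1}(A)$ is at most $\big((K')^{1/p}+J\varepsilon\big)\Theta(A)^{1/p}$. Summing the $p$-th powers over $A$, we obtain
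\[
\int_\X\max_{j\le J}|\DD(h_j\circ\Phi)|^p\D\m\le\big((K')^{1/p}+J\varepsilon\big)^p\,\Wn(\Phi).
\]
Let $\varepsilon\to0$, then $K'\to K$, and finally $J\to\infty$, using \eqref{eq:Join}.
\end{proof}

\section{Extremal constructions}

Here we prepare the two constructions behind the lower bounds. The first one superposes several Euclidean regions, each carrying a fast oscillation in its own direction.

For a Lipschitz function $g$ on $\R^n$, put
\[
\partial^+g(x):=\limsup_{s\to0}\frac{|g(x+se_1)-g(x)|}{|s|}.
\]
Suppose that $g$ is $\delta$-Lipschitz in each of the variables $x_2,\dots,x_n$, and let $\beta$ be a curve in $\R^n$. Wherever both $\beta$ and $g\circ\beta$ are differentiable, comparison of $g(\beta+s\beta')$ with $g(\beta+s\beta_1'e_1)$ gives
\begin{equation}\label{eq:Chain}
\Big||(g\circ\beta)'|-\partial^+g(\beta)\,|\beta_1'|\Big|\le\delta\sum_{j\ge2}|\beta_j'| .
\end{equation}

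\begin{prop}\label{prop:Fold}
Let $E$ be a normed space of finite dimension $n\ge2$, let $0<\kappa<\pi_p(E)^p$, let $\nu$ be a finite non-singular measure on $\R^n$, and let $\delta>0$. There are a Lipschitz map $H\colon\R^n\to E$ and finitely many $\xi_i\in B_{E^*}$ such that:
\begin{itemize}
\item[\rm I)] $H(0)=0$, $\sup\|H\|\le\delta$, and $H$ is $\delta$-Lipschitz in each of the variables $x_2,\dots,x_n$;
\item[\rm II)] $\int\big(\partial^+(f\circ H)\big)^p\D\nu\le1$ for every $f\in\LIP_1(E)$;
\item[\rm III)] $\int\max_i\big(\partial^+(\xi_i\circ H)\big)^p\D\nu\ge\kappa$.
\end{itemize}
\end{prop}
\begin{proof}
Choose finitely many nonzero $v_i\in E$ and $\varepsilon>0$ with
\[
\sup_{\xi\in B_{E^*}}\sum_i|\xi(v_i)|^p=1,\qquad\sum_i\|v_i\|^p-\varepsilon>\kappa(1+3\varepsilon).
\]
Then $\|v_i\|\le1$. Let $\xi_i\in B_{E^*}$ satisfy $\xi_i(v_i)=\|v_i\|$. Take linear isomorphisms $L_i\colon\R^n\to E$, with $L_ie_2$ parallel to $v_i$, that all send $\Leb^n$ to the same Haar measure $\mathrm dw$. After multiplying them by a large common factor, we can place disjoint sets $Q_i:=x^i+L_i^{-1}(B_E)$ inside $(0,1)^n$, where $B_E$ is the closed unit ball. They all have the same volume $\tau$.

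Choose Lipschitz maps $A,U\colon\R^n\to E$, supported in $(0,1)^n$, such that
\begin{gather*}
A(x)=L_i(x-x^i)\ \text{ and }\ U(x)=v_i\ \text{ near }Q_i,\\
\|U\|\le1,\qquad\Leb^n\Big(\{U\ne0\}\setminus\bigcup_iQ_i\Big)\le\varepsilon\tau .
\end{gather*}
By the Lebesgue differentiation theorem, there is a closed cube, not containing the origin, on which $\nu$ is as close as we wish to a positive multiple of $\Leb^n$ in relative total variation. Our map will be supported in this cube, so $H(0)=0$ will hold. The other claims, for all $\delta$, are unaffected by translations, dilations, and multiplication of $\nu$ by a constant, up to rescaling $H$. We may thus assume that $|\nu-\Leb^n|([0,1]^n)\le\varepsilon\tau$.

For large $M$, put
\[
H_M(x):=M^{-1}A(x)+M^{-2}z(M^2x_1)U(x).
\]
The supremum norm of $H_M$ and its Lipschitz constants in $x_2,\dots,x_n$ are $O(1/M)$. Let $f\in\LIP_1(E)$; all error terms below are uniform in $f$. Everywhere on $\R^n$, we have
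\begin{equation}\label{eq:Crude}
\partial^+(f\circ H_M)\le\|U\|+O(1/M).
\end{equation}
Near $Q_i$, the map $MH_M$ is the composition of a shear in the direction $e_2$, depending only on $x_1$, with $x\mapsto L_i(x-x^i)$. So, on $Q_i$, it is injective and measure-preserving, with values in $(1+1/M)B_E$. By Rademacher's theorem, for $\Leb^n$-a.e. $x\in Q_i$, the function $f$ is differentiable at $H_M(x)$ and
\[
\partial^+(f\circ H_M)(x)\le|Df(H_M(x))v_i|+O(1/M).
\]
Changing variables, we get
\[
\sum_i\int_{Q_i}\big(\partial^+(f\circ H_M)\big)^p\D\Leb^n\le\int_{(1+1/M)B_E}\sum_i|Df(w/M)v_i|^p\D w+O(1/M)\le\tau+O(1/M).
\]
Together with \eqref{eq:Crude}, this gives
\[
\int\big(\partial^+(f\circ H_M)\big)^p\D\nu\le\tau(1+2\varepsilon)+O(1/M).
\]
On the other hand, $\partial^+(\xi_i\circ H_M)\ge\|v_i\|-O(1/M)$ everywhere on $Q_i$. Therefore,
\[
\int\max_i\big(\partial^+(\xi_i\circ H_M)\big)^p\D\nu\ge\tau\Big(\sum_i\|v_i\|^p-\varepsilon\Big)-O(1/M).
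\]
The map $H:=(\tau(1+3\varepsilon))^{-1/p}H_M$ has the required properties when $M$ is large.
\end{proof}

The second construction takes place in an arbitrary metric space $\Y$. The derivative along a flow is only an average, whereas we need curves that individually follow a prescribed direction. As in \cite{S16}, we obtain them by applying Theorem~\ref{theo:PS} after a strictly convex change of metric.

\begin{lem}\label{lem:Direction}
Let $\eta_1,\dots,\eta_n$ be flows in $\Y$, let $a\in\R^n$, and let $\chi\colon\Z\to[0,1]$ be Lipschitz. There is a flow $\eta$ in $\Y$, concentrated on nonconstant curves of constant speed, such that $\lambda_\eta=\chi\|a\|_y\,\mu$ and, for every $f\in\LIP(\Y)$,
\begin{equation}\label{eq:Direction}
(f\circ\gamma)'(t)=\frac{a\cdot\nabla f(\gamma_t)}{\|a\|_{\gamma_t}}\,|\gamma'_t|\qquad\text{for $\eta\otimes\Leb^1$-a.e. }(\gamma,t).
\end{equation}
\end{lem}
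\begin{proof}
Put $T(g,f):=\int g\chi\,a\cdot\nabla f\D\mu$. Properties a) and b) of a normal current are clear, and c) is \eqref{eq:Weak}. Property d) follows from the Leibniz rule:
\[
T(1,f)=\sum_ia_i\int\big((\chi f)(\gamma_1)-(\chi f)(\gamma_0)\big)\D\eta_i-\int f\,a\cdot\nabla\chi\D\mu .
\]

The unit ball of $\LIP_0(\Z)$ is compact and metrizable under pointwise convergence. Let $(h_j)$ be a dense sequence in it; this sequence is norming. Define the $\ell_2$-valued maps
\[
h:=(2^{-j}h_j)_j,\qquad b:=(2^{-j}a\cdot\nabla h_j)_j,
\]
and the metric $\varrho(y,y'):=\dd(y,y')+|h(y)-h(y')|$, which is bi-Lipschitz equivalent to $\dd$. Apply Lemma~\ref{lem:Approx} with the norms
\[
N_J(x):=\max_{j\le J}|x_j|+\Big(\sum_{j\le J}4^{-j}x_j^2\Big)^{1/2}.
\]
It shows that the mass of $T$ in $(\Z,\varrho)$ is at most $\int\chi(\|a\|_y+|b|)\D\mu$. Theorem~\ref{theo:PS}, applied in $(\Z,\varrho)$, gives $\eta$ with $\partial_\eta f=\chi\,(a\cdot\nabla f)\,\mu$ for all $f$ and
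\begin{equation}\label{eq:Mass}
\lambda_\eta(\Z)+\iint_0^1|(h\circ\gamma)'|\D t\D\eta\le\int\chi\|a\|_y\D\mu+\int\chi|b|\D\mu .
\end{equation}
Here and below, speeds and lengths refer to $\dd$. We discard constant curves and reparametrize the others with constant speed.

Since $\lambda_\eta\ge|\partial_\eta h_j|$ for all $j$, we have $\lambda_\eta\ge\chi\|a\|_y\mu$. Put $e:=b/|b|$, with $e:=0$ where $b=0$. Then
\[
\int\chi|b|\D\mu=\iint_0^1\big\langle e(\gamma_t),(h\circ\gamma)'(t)\big\rangle\D t\D\eta\le\iint_0^1|(h\circ\gamma)'|\D t\D\eta .
\]
By \eqref{eq:Mass}, both of these inequalities are equalities. The first equality identifies $\lambda_\eta$, so $\eta$ is a flow in $\Y$. The second forces $(h\circ\gamma)'(t)=\theta\,b(\gamma_t)$ a.e., for some $\theta=\theta(\gamma,t)\ge0$. Since $(h_j)$ is norming, $|\gamma'_t|=\theta\|a\|_{\gamma_t}$. This proves \eqref{eq:Direction} for $f=h_j$.

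Finally, integrate both sides of \eqref{eq:Direction} against a bounded Borel function of $(\gamma,t)$. The right-hand side becomes $\int\rho\,a\cdot\nabla f\D\mu$, with a bounded function $\rho$ independent of $f$. By \eqref{eq:Weak} and the observation preceding it, both integrals are continuous under pointwise convergence of $1$-Lipschitz functions $f$. The density of $(h_j)$ now gives \eqref{eq:Direction} for all $f$.
\end{proof}

\begin{prop}\label{prop:Random}
Let $E\in\Tan(\Y)$, let $0<\kappa<\pi_p(E)^p$, and let $L>0$. There is a flow $P$ in $\Y$ of total mass one, concentrated on curves of constant speed $L$, such that
\[
\iint_0^1|(f\circ\gamma)'|^p\D t\D P\le\frac{L^p}\kappa\qquad\text{for all }f\in\LIP_1(\Y).
\]
\end{prop}
\begin{proof}
Write $E=(\R^n,\|\cdot\|)$, and take flows witnessing that $E$ is tangent. Choose $\kappa'\in(\kappa,\pi_p(E)^p)$, and let $a_i,w_i$ satisfy \eqref{eq:Weights} with $\kappa'$. Given $\varepsilon>0$, take a compact set $Q$ with $\mu(Q)>0$ on which \eqref{eq:Tangent} holds. Let $\chi\colon\Z\to[0,1]$ be a Lipschitz function equal to one on $Q$, and let $\mu_i$ be the probability measure proportional to $\chi\|a_i\|_y\mu$. If $\chi$ is supported close enough to $Q$, then, for all $i$,
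\begin{equation}\label{eq:Mui}
\mu_i(\Z\setminus Q)\le\varepsilon,\qquad\mu_i|_Q\le(1+\varepsilon)^2\frac{\mu|_Q}{\mu(Q)} .
\end{equation}

Let $\eta^i$ be given by Lemma~\ref{lem:Direction} for $a_i$ and $\chi$. Draw a curve $\gamma$ from the probability measure proportional to $\Len(\gamma)\eta^i$, and independently a uniform $s\in[0,1]$. Let $P_i$ be the law of the curve
\[
t\mapsto\gamma\Big(z\big(2s+Lt/\Len(\gamma)\big)\Big),\qquad t\in[0,1],
\]
which runs back and forth along $\gamma$ with speed $L$. For fixed $t$ and $\gamma$, the argument of $\gamma$ is uniform on $[0,1]$. Hence the position at each time has law $\mu_i$, so $P_i$ is a flow in $\Y$. By \eqref{eq:Direction},
\[
\iint_0^1|(f\circ\gamma)'|^p\D t\D P_i=L^p\int\Big(\frac{|a_i\cdot\nabla f(y)|}{\|a_i\|_y}\Big)^p\D\mu_i(y).
\]
Let $f\in\LIP_1(\Y)$. By \eqref{eq:Field}, the last integrand is at most one, and, for a.e. $y\in Q$, the functional $a\mapsto a\cdot\nabla f(y)$ has norm at most $1+\varepsilon$ in $E^*$. For $P:=\sum_iw_iP_i$, we deduce from \eqref{eq:Weights}, \eqref{eq:Tangent}, and \eqref{eq:Mui} that
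\[
\iint_0^1|(f\circ\gamma)'|^p\D t\D P\le L^p\Big(\varepsilon+\frac{(1+\varepsilon)^{2p+2}}{\kappa'}\Big).
\]
This is at most $L^p/\kappa$ when $\varepsilon$ is small.
\end{proof}

\section{Proof finalization}

Here we assemble the three theorems and then give examples.

\begin{proof}[Proof of Theorem~\ref{theo:Const}]
The second inequality in \eqref{eq:Const} follows from \eqref{eq:PiBounds}. If $d<+\infty$, the first one is Theorem~\ref{theo:Upper}. If $d=+\infty$, the middle term is infinite by \eqref{eq:PiBounds}. The inequalities ``$\le$'' in \eqref{eq:ConstT} and \eqref{eq:ConstB} follow from \eqref{eq:Const} and Lemma~\ref{lem:Banach}. It remains to prove the reverse ones.

\emph{Formula \eqref{eq:ConstT}.} Let $P$ be a Radon probability measure concentrated on Lipschitz curves $[0,1]\to\overline\Y$, such that $\gamma_t$ lies in a fixed $\sigma$-compact subset of $\Y$ for a.e. $(\gamma,t)$. The Cantor measure has no atoms, so $P$ is its image under a Borel map $c\mapsto\gamma^c$ into the set of Lipschitz curves. Put $\Phi_P(t,c):=\gamma^c_t$. After a change on a null set, this is a map $\X_0\to\Y$. By \eqref{eq:Comb}, it is weakly Sobolev as soon as the supremum below is finite, and then
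\begin{equation}\label{eq:PhiP}
\Wn(\Phi_P)=\sup_{f\in\LIP_1(\Y)}\iint_0^1|(f\circ\gamma)'|^p\D t\D P,\qquad\En(\Phi_P)=\iint_0^1|\gamma'|^p\D t\D P .
\end{equation}
The second identity is obtained from a norming sequence. Proposition~\ref{prop:Random} now gives $\Cn_p(\X_0,\Y)\ge\pi_p(E)^p$ for all $E\in\Tan(\Y)$.

\emph{Formula \eqref{eq:ConstB}.} Let $E\subseteq\V$ have finite dimension $n$ with $1\le n\le\dS(\X)$, and take $\Psi$ as in \eqref{eq:Sard}. If $n=1$, then $\pi_p(E)=1$. For a unit vector $v\in E$, the map $\psi_1v$ has $\En=\Wn>0$, which suffices.

Let $n\ge2$. Apply Proposition~\ref{prop:Fold} to $\nu:=\Psi_\#(|\DD\psi_1|^p\m)$, and put $\Phi:=H\circ\Psi$. Let $f\in\LIP_1(E)$. Use \eqref{eq:Chain} for $g=f\circ H$ and $\beta=\Psi\circ\gamma$. It shows that $f\circ\Phi\in\Dir(\X)$. The minimality of $|\DD(f\circ\Phi)|$ and that of $|\DD\psi_1|$ then give the two halves of the estimate
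\[
\Big||\DD(f\circ\Phi)|-\big(\partial^+(f\circ H)\circ\Psi\big)|\DD\psi_1|\Big|\le\delta\sum_{j\ge2}|\DD\psi_j|\qquad\m\text{-a.e.}
\]
Put $R:=\sum_{j\ge2}\||\DD\psi_j|\|_{\mathrm L^p}$, which does not depend on $\delta$. We obtain
\begin{equation}\label{eq:Block}
\Wn(\Phi)^{1/p}\le1+\delta R,\qquad\En(\Phi)^{1/p}\ge\kappa^{1/p}-\delta R,\qquad\sup\|\Phi\|\le\delta .
\end{equation}
Letting $\delta\to0$ and $\kappa\to\pi_p(E)^p$, we conclude that $\Cn_p(\X,\V)\ge\pi_p(E)^p$.

The formulas for $p=2$ follow from the identity $\pi_2(E)^2=\dim E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
If either dimension is finite, then \eqref{eq:Main} follows from Lemma~\ref{lem:Theta} and Theorem~\ref{theo:Upper}.

Suppose that $\dF(\Y)=+\infty$. By \eqref{eq:PiBounds}, for each $k\in\Nat$, Proposition~\ref{prop:Random} provides a flow $P_k$ with $\kappa=2^k$ and $L^p=2^k$. Put $P:=\sum_k2^{-k}P_k$. By \eqref{eq:PhiP}, the map $\Phi_P\colon\X_0\to\Y$ is weakly Sobolev, with $\Wn(\Phi_P)\le1$ and $\En(\Phi_P)=+\infty$.

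Suppose that $\dS(\X)=+\infty$, and let $\V$ be an infinite-dimensional Banach space. We first move the maps from \eqref{eq:Sard} into disjoint balls. For $n\ge2$, take $\Psi^n\colon\X\to\R^n$ as in \eqref{eq:Sard}. There is a nonzero measure $\m_n\le|\DD\psi_1^n|^p\m$ with $\Psi^n_\#\m_n\ll\Leb^n$. It has no atoms, so its support is infinite, and we can pick pairwise distinct points $x_n\in\operatorname{supp}\m_n$. Every infinite subset of a metric space contains an infinite discrete subset. So, along a subsequence, there are pairwise disjoint open balls $B_n$ of finite measure centered at $x_n$.

Truncate the components of $\Psi^n$ at a high level, and multiply them by a Lipschitz cutoff supported in $B_n$ and equal to one near $x_n$. The new components lie in $\Dir(\X)$, vanish outside $B_n$, and agree with the old ones on a set of positive $\m_n$-measure. By locality, they still satisfy \eqref{eq:Sard}.

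Now apply \eqref{eq:Block} to these maps and to $n$-dimensional subspaces of $\V$. In view of \eqref{eq:PiBounds} and of $H(0)=0$, we obtain weakly Sobolev maps $\Phi_k\colon\X\to\V$, vanishing outside disjoint balls $B_{n_k}$, with
\[
\sup\|\Phi_k\|\le1,\qquad\Wn(\Phi_k)^{1/p}\le2,\qquad\En(\Phi_k)^{1/p}\ge4^k .
\]
Put $\Phi:=\sum_k2^{-k}\Phi_k$. If $f$ is Lipschitz and $f(0)=0$, then $f\circ\Phi=\sum_kf\circ(2^{-k}\Phi_k)$, because the balls are disjoint. By Proposition~\ref{prop:Series}, the map $\Phi$ is weakly Sobolev. By locality, $\En(\Phi)\ge\En(2^{-k}\Phi_k)\ge2^{kp}$ for every $k$, so $\Phi$ is not Sobolev.
\end{proof}

The last map is bounded. On $\X_0$, it is therefore also a counterexample for the inhomogeneous classes used in \cite{T26}.

\begin{proof}[Proof of Theorem~\ref{theo:BV}]
For $u\in\mathrm{BV}(\R^N)$, let $\Var u$ be the sum of the total variation measures of its partial derivatives. This measure is comparable to the usual variation measure of $u$.

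\emph{Step 1.} For every $n\ge2$, we construct a compactly supported continuous map $\Psi\in\mathrm{BV}(\R^N;\R^n)$ such that $\Psi_\#\Var\psi_1$ is not singular.

Put $\alpha:=1/(n-1)$. The Hilbert curve $\Pi\colon[0,1]\to[0,1]^{n-1}$ is $\alpha$-H\"older and preserves Lebesgue measure. Extend it to $\R$ by constants. Let $S\subseteq[0,1]$ be the symmetric Cantor set with a ratio $r$ such that $2r^\alpha<1$, and let $\phi$ be its Cantor function. Put $\rho(t):=\dist(t,S)$. The $\alpha$-th powers of the lengths of the bounded gaps of $S$ are summable, so $\rho^{\alpha-1}$ is locally integrable. Define the continuous map
\[
\vartheta(s,t):=\int_0^1\Pi\big(s+u\rho(t)\big)\D u .
\]
Off $\R\times S$, it is locally Lipschitz, with partial derivatives bounded by $C\rho(t)^{\alpha-1}$. For fixed $s$, the function $\vartheta(s,\cdot)-\Pi(s)$ vanishes on $S$, so it is the primitive of its derivative taken in the gaps. Thus $\vartheta$ is locally absolutely continuous on a.e. line parallel to an axis, and $\vartheta\in\mathrm W^{1,1}_{\mathrm{loc}}$.

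Let $\Psi(x)$ be the product of $(\phi(x_2),\vartheta(x_1,x_2))$ with a smooth cutoff equal to one near $[0,1]^N$. On this cube, the measure $\Var\psi_1$ equals $\Leb^1\otimes\mathrm d\phi\otimes\Leb^{N-2}$. It is concentrated on $\{x_2\in S\}$, where $\Psi(x)=(\phi(x_2),\Pi(x_1))$. Its image is therefore the Lebesgue measure on $[0,1]^n$, as required. After a translation and a dilation, $\Psi$ can be supported in any given ball.

\emph{Step 2.} The restriction of $\Psi$ to a.e. line parallel to an axis is a continuous rectifiable curve. Apply \eqref{eq:Chain} to its arclength parametrization, and integrate over the lines using the slicing formula \cite[Section 3.11]{AFP00}. For $g$ as in \eqref{eq:Chain}, this gives the inequality of measures
\[
\big|\Var(g\circ\Psi)-(\partial^+g\circ\Psi)\Var\psi_1\big|\le\delta\sum_{j\ge2}\Var\psi_j .
\]
Take disjoint open balls $B_k$ inside a compact subset of $\Omega$. For each $k$, use Proposition~\ref{prop:Fold} with $p=1$, with $\nu=\Psi_\#\Var\psi_1$, with a subspace of $\V$ of large dimension $n$, and with small $\delta$. By \eqref{eq:PiBounds}, we obtain continuous maps $\Phi_k=H\circ\Psi$, compactly supported in $B_k$, with three properties. First, $\sup\|\Phi_k\|\le1$. Second, each measure $\Var(f\circ\Phi_k)$, $f\in\LIP_1(\V)$, has mass at most $2$. Third, every common majorant of these measures has mass at least $4^k$.

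The map $\Phi:=\sum_k2^{-k}\Phi_k$ is continuous and compactly supported in $\Omega$. For $f\in\LIP_1(\V)$ with $f(0)=0$, the series $f\circ\Phi=\sum_kf\circ(2^{-k}\Phi_k)$ converges in $\mathrm{BV}$. A common majorant of the measures $\Var(f\circ\Phi)$ gives mass at least $2^k$ to $B_k$ for every $k$, so it is infinite.
\end{proof}

\begin{rem}\label{rem:Examples}
We compare the two dimensions with the hypotheses of \cite[Theorem 1.1]{O26}.
\begin{itemize}
\item[I)] Suppose that, for some $\alpha\in(0,1]$, every function in $\Sob(\X)$ is $\alpha$-H\"older on each set of some countable family covering almost all of $\X$. Then every Sobolev map to $\R^n$ sends a set of full measure to a set of dimension at most $\dH(\X)/\alpha$. Hence $\dS(\X)\le\dH(\X)/\alpha$. The case $\alpha=1$ covers Oleinik's first hypothesis, and it shows that domains in $\R^n$ have Sard dimension $n$. His second hypothesis is covered by Lemma~\ref{lem:AC}.
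\item[II)] Neither half of the first hypothesis can simply be deleted. The space $\X_0$ has finite Hausdorff dimension. Yet, if $\vartheta$ is a Borel map sending the Cantor measure to the Lebesgue measure on $[0,1]^{n-1}$, then $\Psi(t,c):=(t,\vartheta(c))$ satisfies \eqref{eq:Sard}, by \eqref{eq:Comb}. So $\dS(\X_0)=+\infty$. Next, let $\mathsf U$ be the disjoint union of the cubes $[0,1]^n$, $n\in\Nat$, with their maximum metrics and Lebesgue measures, and with points of different cubes at distance one. Sobolev functions on $\mathsf U$ have the Luzin--Lipschitz property, while $\dS(\mathsf U)=+\infty$.
\item[III)] The flow dimension can be finite when the Hausdorff dimension is not. Let $\Y=\ell_\infty^k\times\mathsf S$ carry the maximum metric, where $\mathsf S$ is complete and has no nonconstant rectifiable curves. For instance, $\mathsf S$ may be $\ell_2$ with the square root of its metric. Functions of the second factor have zero derivative along every flow. By Lemma~\ref{lem:Approx}, $\|a\|_y=\max_{j\le k}|a\cdot\nabla x_j(y)|$, where $x_j$ are the coordinates of the first factor. Hence $\dF(\Y)\le k$.
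\end{itemize}
\end{rem}

\begin{rem}\label{rem:Pairs}
Equality \eqref{eq:Main} can hold when both dimensions are infinite. Let $\X$ be the Hilbert cube $\prod_k[0,2^{-k}]\subseteq\ell_2$ with the uniform product measure, and let $\Y=\mathsf U$. Coordinate maps show that $\dS(\X)=+\infty$, and flows of coordinate segments show that $\dF(\Y)=+\infty$. The indicator of each cube of $\mathsf U$ is Lipschitz. Its composition with a weakly Sobolev map is a two-valued Sobolev function, so it is essentially independent of each coordinate. By the zero--one law, it is constant a.e. The map thus takes almost all its values in a single cube, and it is therefore Sobolev.
\end{rem}

\end{document}
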